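\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{\textbf{A characterization of higher differentiability for non-homogeneous elliptic problems with sub-quadratic growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $u$ be a local minimizer of
$$\int_\Omega\left[F(x,Dw)-f\cdot w\right]dx,$$
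where $F$ is convex with $p$-growth, $1<p<2$, and has Sobolev dependence on $x$. We show that $(\mu^2+|Du|^2)^{(p-2)/4}Du\in W^{1,2}_{\loc}$ if and only if $f$ lies locally in the Besov space $B^{(p-2)/p}_{p',\infty}$ and $|f|^2(\mu^2+|Du|^2)^{(2-p)/2}$ is locally integrable. The only standing assumption on $f$ is that the functional be defined on $W^{1,p}$. The Besov condition cannot be omitted, as we show for the $p$-Poisson equation with $p$ close to $1$. For $n\ge3$ we also replace the condition $f\in L^r$, $r=\frac{np}{n(p-1)+2-p}$, of Clop, Gentile and Passarelli di Napoli by the Lorentz condition $f\in L^{r,p'}$, and prove that no larger rearrangement invariant class is possible. In both results, the $L^n$ assumption on the derivatives of the coefficients is relaxed to a form bound.
\end{abstract}

{\footnotesize\emph{Mathematics Subject Classification}. 35B65; 35J47; 35J92; 49N60.}

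\section{Introduction}

Given a bounded open set $\Omega\subset\R^n$, $n\ge2$, and an integer $N\ge1$, we study the local minimizers $u\in W^{1,p}_\loc(\Omega,\R^N)$ of
\begin{equation}\label{energy}
\mathcal F(w,\Omega)=\int_\Omega\left[F(x,Dw)-f\cdot w\right]dx .
\end{equation}
Here $F$ is a Carath\'eodory function, of class $C^1$ in the gradient variable, and we write $A=D_\xi F$. We fix $p\in(1,2)$, $\mu\in[0,1]$ and positive constants $\ell,L,\nu,L_1$. For all $x,y$ outside a null set and all $\xi,\eta\in\R^{N\times n}$ we require:
\begin{itemize}
\item the growth condition
\begin{equation}\label{F1}
\ell(\mu^2+|\xi|^2)^{\frac p2}\le F(x,\xi)\le L(\mu^2+|\xi|^2)^{\frac p2};
\end{equation}
\item the ellipticity conditions
\begin{align}
\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle&\ge\nu(\mu^2+|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|^2,\label{F2}\\
|A(x,\xi)-A(x,\eta)|&\le L_1(\mu^2+|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|;\label{F3}
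\end{align}
\item for some measurable $g\ge0$, the bound
\begin{equation}\label{F4}
|A(x,\xi)-A(y,\xi)|\le (g(x)+g(y))\,|x-y|\,(\mu^2+|\xi|^2)^{\frac{p-1}2}.
\end{equation}
\end{itemize}
For \eqref{energy} to be locally defined on $W^{1,p}$, the datum has to satisfy
\begin{equation}\label{f0}
f\cdot w\in L^1_\loc(\Omega)\qquad\text{for every } w\in W^{1,p}_\loc(\Omega,\R^N).
\end{equation}
By convexity, the local minimizers are then the weak solutions of
\begin{equation}\label{EL}
-\dv A(x,Du)=f .
\end{equation}
Our aim is to determine exactly when $V_p(Du)\in W^{1,2}_\loc(\Omega)$, where $V_p(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}4}\xi$. Throughout the paper
$$p'=\frac p{p-1},\qquad \beta=\frac{2-p}p\in(0,1),\qquad r=\frac{np}{n(p-1)+2-p}.$$

For $f=0$, this regularity was proved by Acerbi and Fusco \cite{AF} for constant coefficients and by Gentile \cite{Ge} for Sobolev coefficients, after the work of Passarelli di Napoli \cite{PdN} for $p\ge2$. Data in $L^{p'}$ are treated in \cite{MP}. The closest earlier result is \cite[Theorem 1.1]{CGP}, in which Clop, Gentile and Passarelli di Napoli show that, for $n\ge3$,
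\begin{equation}\label{CGP}
f\in L^r_\loc(\Omega)\ \text{ and }\ g\in L^n_\loc(\Omega)\quad\Longrightarrow\quad V_p(Du)\in W^{1,2}_\loc(\Omega),
\end{equation}
and that the exponent $r$ cannot be lowered. Ambrosio, Grimaldi and Passarelli di Napoli \cite{AGP} treat widely singular equations under the same assumption on $f$. For $p>2$ the datum needs some differentiability; sharp conditions in fractional scales are found in \cite{BS,IK,AGP,Kim}.

The assumption on $f$ in \eqref{CGP} is not necessary for the conclusion. A necessary and sufficient condition is known for a different function of the gradient: by Cianchi and Maz'ya \cite{CM}, a solution of the $p$-Poisson equation satisfies $|Du|^{p-2}Du\in W^{1,2}_\loc$ exactly when $f\in L^2_\loc$. See \cite{BCDM} for the $p$-Laplace system with $p>4-2\sqrt2$, and \cite{DKM} for estimates of the stress in other spaces. Our main result is a characterization for $V_p(Du)$, valid for all the systems above and all $p\in(1,2)$.

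We say that a ball $B\Subset\Omega$ is \emph{admissible} if
\begin{equation}\label{form}
\int_B g^2\varphi^2\,dx\le\eps_0\int_B|D\varphi|^2dx\qquad\text{for every }\varphi\in C_0^\infty(B),
\end{equation}
where $\eps_0=\eps_0(n,N,p,L,\nu,L_1)>0$ is fixed in Proposition \ref{apriori}. Our assumption on $g$ is that
\begin{equation}\label{G}
\text{every point of $\Omega$ is the center of an admissible ball.}
\end{equation}
For $n\ge3$ this holds if $g\in L^n_\loc$, if $g\in L^{n,q}_\loc$ with $q<\infty$, and if $g$ is small in $L^{n,\infty}$; see \eqref{gstar}. Smallness conditions in $L^{n,\infty}$ have been used for second order regularity in \cite{GM,MoP}.

\begin{thm}\label{main}
Let $n\ge2$ and $1<p<2$, assume \eqref{F1}--\eqref{f0} and \eqref{G}, and let $u$ be a local minimizer of \eqref{energy}. Then $V_p(Du)\in W^{1,2}_\loc(\Omega)$ if and only if both of the following hold:
\begin{itemize}
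\item[\rm(i)] $f\in B^{-\beta}_{p',\infty,\loc}(\Omega)$;
\item[\rm(ii)] $|f|^2(\mu^2+|Du|^2)^{\frac{2-p}2}\in L^1_\loc(\Omega)$.
\end{itemize}
In that case, for every admissible ball $B_R$,
\begin{align}
\int_{B_{R/2}}|D(V_p(Du))|^2dx&\le c\int_{B_R}|f|^2(\mu^2+|Du|^2)^{\frac{2-p}2}dx+\frac c{R^2}\int_{B_R}(\mu^2+|Du|^2)^{\frac p2}dx,\label{est1}\\
\int_{B_{R/2}}|f|^2(\mu^2+|Du|^2)^{\frac{2-p}2}dx&\le c\int_{B_R}|D(V_p(Du))|^2dx+\frac c{R^2}\int_{B_R}(\mu^2+|Du|^2)^{\frac p2}dx,\label{est2}
\end{align}
with $c=c(n,N,p,L,\nu,L_1)$.
\end{thm}

The Besov space in (i) has negative order and is defined in \eqref{besov}. For smooth solutions, \eqref{est1} is the familiar outcome of differentiating the system. Since the Besov norm does not appear in it, one might expect (ii) alone to be sufficient. This is false. For $p$ close to $1$, Proposition \ref{cantor} gives a solution of the $p$-Poisson equation which satisfies \eqref{f0} and (ii), while $V_p(Du)\notin W^{1,2}_\loc$. We do not know whether such an example exists for every $p<2$. Condition (i) alone is insufficient for every $p\in(1,2)$.

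The difficulty in Theorem \ref{main} is that (ii) gives no direct control of the mollifications of $f$, because $f$ may be concentrated on small sets where $|Du|$ lies far below its local averages. We cover these sets by a cut-off function built from the oscillations of $V_p(Du)$ at all smaller scales, and use (i) to estimate the part of $f$ that they carry. The resulting inequality is sublinear, and it improves itself up to one full derivative.

Our second result improves \eqref{CGP} under a condition on the size of $f$ alone.

\begin{thm}\label{lorentz}
Let $n\ge3$ and $1<p<2$, and assume \eqref{F1}--\eqref{F4} and \eqref{G}.
\begin{itemize}
\item[\rm(a)] If $f\in L^{r,p'}_\loc(\Omega)$, then every local minimizer $u$ of \eqref{energy} satisfies $V_p(Du)\in W^{1,2}_\loc(\Omega)$. For every admissible ball $B_R$, with $c=c(n,N,p,L,\nu,L_1)$,
$$\int_{B_{R/2}}|D(V_p(Du))|^2dx\le c\,\|f\|_{L^{r,p'}(B_R)}^{p'}+\frac c{R^2}\int_{B_R}(\mu^2+|Du|^2)^{\frac p2}dx .$$
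\item[\rm(b)] Conversely, let $f(x)=f_0(|x-x_0|)\,e$ be locally integrable, where $x_0\in\Omega$, $e\in\R^N$ is a unit vector and $f_0\ge0$ is non-increasing. If some weak solution of \eqref{EL} satisfies $V_p(Du)\in W^{1,2}_\loc(\Omega)$, then $f\in L^{r,p'}_\loc(\Omega)$.
\end{itemize}
\end{thm}

Since $r<p'$, the space $L^{r,p'}$ is strictly larger than $L^r$. For instance, $|x|^{-n/r}|\log|x||^{-\alpha}$ belongs to the former near the origin when $\alpha>1/p'$, and to the latter only when $\alpha>1/r$. Applying (b) to symmetric decreasing rearrangements, we see that $L^{r,p'}$ is the largest rearrangement invariant class of data for which one has solutions with this regularity. This is so for each individual integrand $F$.

Section \ref{prelim} contains notation and auxiliary facts. In Section \ref{pre} we prove an a priori estimate and a first regularity result, for data satisfying a trace inequality. Theorems \ref{main} and \ref{lorentz} are proved in Sections \ref{pfmain} and \ref{pflor}. The examples in Section \ref{examples} show that none of (i), (ii) and \eqref{G} can be removed.

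\section{Preliminary results}\label{prelim}

Constants denoted by $c$ depend at most on $n,N,p,L,\nu,L_1$. Constants denoted by $C$ may have further dependencies. We often use the identities
$$1+\beta=\frac2p,\qquad 1-\beta=\frac2{p'},\qquad\frac1r=\frac1{p'}+\frac\beta n .$$
We fix a radial function $0\le\phi\in C_0^\infty(B_1)$ with integral $1$, positive on $\overline B_{1/2}$. For any kernel $\Phi$ we put $\Phi_h(x)=h^{-n}\Phi(x/h)$. Convexity and \eqref{F1} imply
\begin{equation}\label{growth}
|A(x,\xi)|\le c(\mu^2+|\xi|^2)^{\frac{p-1}2}.
\end{equation}
The next statement is a case of \cite[Lemma 6.1]{Gi}.

\begin{lemma}\label{iter}
Let $Z:[1,2]\to[0,\infty)$ be bounded, and suppose that $Z(s)\le\frac12Z(t)+K(t-s)^{-2}$ whenever $1\le s<t\le2$. Then $Z(1)\le cK$, with an absolute constant $c$.
\end{lemma}

\subsection{Difference quotients}

Let $\tau_zw(x)=w(x+z)-w(x)$ and $1<q<\infty$. We recall from \cite[Section 8.1]{Gi} that $w\in L^q_\loc$ belongs to $W^{1,q}_\loc$ if and only if $\|\tau_zw\|_{L^q}=O(|z|)$ on compact sets. In that case $\|\tau_zw\|_{L^q(B_s)}\le|z|\,\|Dw\|_{L^q(B_{s+|z|})}$, and $h^{-1}\tau_{he_i}w\to D_iw$ in $L^q_\loc$. By Minkowski's inequality, on any set $E$,
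\begin{equation}\label{moll}
\|w-w*\phi_h\|_{L^q(E)}+h\|D(w*\phi_h)\|_{L^q(E)}\le c\sup_{|z|\le h}\|\tau_zw\|_{L^q(E)}.
\end{equation}

\subsection{Two auxiliary functions}

Together with $V_p$ we use the scalar function $U_p(\xi)=(\mu^2+|\xi|^2)^{p/4}\ge|V_p(\xi)|$. For a map $v$ we write $V_v=V_p(Dv)$ and $U_v=U_p(Dv)$. Thus
$$U_v^{2\beta}=(\mu^2+|Dv|^2)^{\frac{2-p}2},\qquad |Dv|\le U_v^{1+\beta},\qquad |A(x,Dv)|\le c\,U_v^{1-\beta}.$$

\begin{lemma}\label{alg}
Let $\xi\ne\eta$, $d=|V_p(\xi)-V_p(\eta)|$ and $\Sigma=U_p(\xi)+U_p(\eta)$, so that $d\le\Sigma$. Then
\begin{gather}
c^{-1}|\xi-\eta|\le d\,\Sigma^\beta\le c|\xi-\eta|,\qquad |U_p(\xi)-U_p(\eta)|\le cd,\label{a1}\\
\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle\ge c^{-1}d^2,\label{a2}\\
|A(x,\xi)-A(y,\eta)|\le cd\,\Sigma^{-\beta}+c\min\{1,(g(x)+g(y))|x-y|\}\min\{U_p(\xi),U_p(\eta)\}^{1-\beta}.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
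The first part of \eqref{a1} is \cite[Lemma 2.2]{AF}. The second follows from it and from $|a^{p/2}-b^{p/2}|\le c|a-b|(a+b)^{p/2-1}$. Then \eqref{F2} gives \eqref{a2}. For \eqref{a3}, change the matrix using \eqref{F3}, and change the point at the smaller of the two matrices using \eqref{F4} or \eqref{growth}.
\end{proof}

Applying \eqref{a1} to difference quotients, we find that $V_v\in W^{1,2}_\loc$ implies $v\in W^{2,p}_\loc$, $U_v\in W^{1,2}_\loc$ and
\begin{equation}\label{chain}
|DU_v|\le c|DV_v|,\qquad |D^2v|\le c\,U_v^\beta|DV_v|\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{comp}
Let $B$ be a ball, $u\in W^{1,p}(B)$, $v\in u+W^{1,p}_0(B)$ and $T\in L^{p'}(B)$. If $\dv\left(A(x,Dv)-A(x,Du)\right)=\dv T$ in $B$, then
$$\int_B|V_v-V_u|^2dx\le c\int_B\left(|T|^2U_u^{2\beta}+|T|^{p'}\right)dx .$$
\end{lemma}

\begin{proof}
Put $d=|V_v-V_u|$ and test with $v-u$. By \eqref{a2} and \eqref{a1},
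$$\int_Bd^2dx\le c\int_B|T||Dv-Du|\,dx\le c\int_B|T|\left(U_u^\beta d+d^{2/p}\right)dx .$$
Young's inequality concludes the proof.
\end{proof}

\subsection{Besov and Lorentz spaces}

A function $f\in L^1_\loc(\Omega)$ belongs to $B^{-\beta}_{p',\infty,\loc}(\Omega)$ if for each open $\Omega'\Subset\Omega$ there is $C$ such that
\begin{equation}\label{besov}
\left|\int f\cdot\varphi\,dx\right|\le C\|\varphi\|_{L^p}^{1-\beta}\|D\varphi\|_{L^p}^\beta\qquad\text{for every }\varphi\in C_0^\infty(\Omega',\R^N).
\end{equation}
This agrees with the usual definition, since $B^{-\beta}_{p',\infty}$ is the dual of $B^\beta_{p,1}=(L^p,W^{1,p})_{\beta,1}$; see \cite{BL}. We shall only use \eqref{besov}. By mollification it extends to Lipschitz maps with compact support in $\Omega'$.

Let $w^\star$ be the symmetric decreasing rearrangement of $|w|$ on $\R^n$. Up to a constant factor, the Lorentz quasi-norm is
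\begin{equation}\label{lornorm}
\|f\|_{L^{r,p'}(B)}=\left(\int_{\R^n}\left(|x|^\beta(f1_B)^\star(x)\right)^{p'}dx\right)^{1/p'}.
\end{equation}
For $n\ge3$ and $\varphi\in C_0^\infty(\R^n)$, the inequalities of Hardy and of P\'olya and Szeg\H o give
\begin{equation}\label{hardy}
\int_{\R^n}\frac{(\varphi^\star)^2}{|x|^2}\,dx\le\frac4{(n-2)^2}\int_{\R^n}|D\varphi|^2dx .
\end{equation}
Since $\int_Bg^2\varphi^2\le\int((g1_B)^\star\varphi^\star)^2$, assumption \eqref{G} holds as soon as
\begin{equation}\label{gstar}
\limsup_{x\to0}|x|\,(g1_{\Omega'})^\star(x)<\tfrac{n-2}2\sqrt{\eps_0}\qquad\text{for every }\Omega'\Subset\Omega .
\end{equation}
The left-hand side vanishes if $g\in L^{n,q}_\loc(\Omega)$ with $q<\infty$.

\section{A preliminary higher differentiability result}\label{pre}

A ball contained in an admissible ball is admissible, and \eqref{form} extends to $W^{1,2}_0(B)$ by Fatou's lemma. In the following a priori estimate, $A(x,Dv)$ is not assumed to be weakly differentiable.

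\begin{proposition}\label{apriori}
The constant $\eps_0$ can be chosen so that the following holds. Let $B$ be an admissible ball, $f\in L^1_\loc(B)$, and let $v\in W^{1,p}(B)$ be a weak solution of \eqref{EL} in $B$ with $V_v\in W^{1,2}_\loc(B)$. Then $gU_v\in L^2_\loc(B)$,
\begin{equation}\label{pointwise}
|f|U_v^\beta\le c\left(|DV_v|+gU_v\right)\qquad\text{a.e. in }B,
\end{equation}
and, for every $\eta\in C_0^\infty(B)$,
\begin{equation}\label{cacc}
\int_B\left(\eta^2|DV_v|^2+|D(\eta U_v)|^2\right)dx\le c\int_B\left(\eta^2|f|^2U_v^{2\beta}+|D\eta|^2U_v^2\right)dx .
\end{equation}
\end{proposition}

\begin{proof}
We drop the subscript $v$ and put $S=A(x,Dv)$ and $\Gamma=|DV|+gU$. By \eqref{form} and \eqref{chain}, $g$ and $\Gamma$ are in $L^2_\loc(B)$. With $\theta(s)=\min\{1,(s-1)_+\}$ and $\delta>0$, set
$$S^\delta=\theta(U/\delta)S,\qquad P^\delta=(1-\theta(\delta U))Dv,\qquad E_\delta=\{2\delta<U<1/\delta\}.$$
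The sets $E_\delta$ increase to $\{U>0\}$ as $\delta\downarrow0$. Since $|\theta(a)-\theta(b)|\le c|a-b|/\max\{a,b\}$, Lemma \ref{alg} gives
$$|S^\delta(x)-S^\delta(y)|\le\frac{c\,|V(x)-V(y)|}{(\delta+U(x)+U(y))^\beta}+c|x-y|\left((gU^{1-\beta})(x)+(gU^{1-\beta})(y)\right).$$
Moreover $P^\delta$ is a Lipschitz function of $V$. Hence $S^\delta,P^\delta\in W^{1,2}_\loc(B)$, with
\begin{equation}\label{DS}
|DS^\delta|\le c\,U^{-\beta}\Gamma\,1_{\{U>0\}},\qquad|DP^\delta|\le c\,U^\beta|DV| .
\end{equation}
We claim that, a.e. in $E_\delta$,
\begin{equation}\label{onE}
DP^\delta=D^2v,\qquad\dv S^\delta=-f,\qquad\sum_i\langle D_iS^\delta,D_iDv\rangle\ge c^{-1}|DV|^2-c\,g^2U^2 .
\end{equation}
The first identity holds because $P^\delta=Dv$ in $E_\delta$. For the second, note that $S-S^\delta$ is bounded and vanishes where $U\ge2\delta$. So for $x\in E_\delta$ we have $|S-S^\delta|\le C(x,\delta)|U-U(x)|^2$. By the $L^2$-differentiability of Sobolev functions, $\fint_{B_h(x)}|U-U(x)|^2dy=O(h^2)$ for a.e. $x$. At such points of $E_\delta$,
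$$\left((f+\dv S^\delta)*\phi_h\right)(x)=\dv\left((S^\delta-S)*\phi_h\right)(x)=O(h),$$
and we let $h\to0$. For the third assertion, \eqref{a2} and \eqref{F4} give, with $z=he_i$,
\begin{equation}\label{diffmon}
\langle\tau_zS,\tau_zDv\rangle\ge c^{-1}|\tau_zV|^2-|h|\,(g(x)+g(x+z))\,U^{1-\beta}|\tau_zDv| .
\end{equation}
Choose a sequence $h\to0$ along which the translates of $g$ and $U$, and the difference quotients of $S^\delta$, $V$ and $Dv$, converge a.e. For a.e. $x\in E_\delta$ we then have $\tau_zS(x)=\tau_zS^\delta(x)$ eventually. Divide \eqref{diffmon} by $h^2$, pass to the limit, and use \eqref{chain} and Young's inequality. This proves \eqref{onE}, and \eqref{pointwise} follows from \eqref{DS}.

Let $S_j^\delta,P_i^\delta\in\R^N$ denote the columns of the two fields. We have
$$\sum_{i,j}\int\eta^2\left(D_iS^\delta_j\cdot D_jP^\delta_i-D_jS^\delta_j\cdot D_iP^\delta_i\right)dx=\sum_{i,j}\int S^\delta_j\cdot\left(D_j\eta^2\,D_iP^\delta_i-D_i\eta^2\,D_jP^\delta_i\right)dx .$$
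Indeed, this is an integration by parts for smooth fields, and it extends to $W^{1,2}_\loc$ by density. The right-hand side is at most $c\int|\eta||D\eta|U|DV|\,dx$. The integrand on the left is bounded in modulus by $c\eta^2\Gamma^21_{\{U>0\}}$, so its integral outside $E_\delta$ tends to zero with $\delta$. In $E_\delta$, by \eqref{onE} and \eqref{chain}, it is at least
$$\eta^2\left(c^{-1}|DV|^2-c\,g^2U^2-c|f|^2U^{2\beta}\right).$$
Also $DV=0$ a.e. in $\{U=0\}$. Letting $\delta\to0$, and using Young's inequality and \eqref{chain}, we obtain
$$\int\left(\eta^2|DV|^2+|D(\eta U)|^2\right)dx\le c_0\int\left(g^2(\eta U)^2+\eta^2|f|^2U^{2\beta}+|D\eta|^2U^2\right)dx,$$
with $c_0=c_0(n,N,p,L,\nu,L_1)$. We fix $\eps_0=1/(2c_0)$ and absorb the term containing $g$.
\end{proof}

\begin{thm}\label{trace}
Let $B_R$ be admissible and let $u\in W^{1,p}(B_R)$ be a weak solution of \eqref{EL} in $B_R$. Suppose that
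\begin{equation}\label{tr}
\int_{B_R}|f|^2|\varphi|^{2\beta}dx\le K^2\|D\varphi\|_{L^2}^{2\beta}\qquad\text{for every }\varphi\in C_0^\infty(B_R).
\end{equation}
Then $V_u\in W^{1,2}_\loc(B_R)$ and, for $0<s<R$,
\begin{equation}\label{trest}
\int_{B_s}|DV_u|^2dx\le cK^{p'}+\frac c{(R-s)^2}\int_{B_R}U_u^2\,dx .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1: the approximation.} Let $t=(s+R)/2$ and $0<\eps<R-t$. Denote by $F_\eps,A_\eps,f_\eps,g_\eps$ the convolutions of $F,A,f,g$ with $\phi_\eps$ in the variable $x$. In $B_t$, conditions \eqref{F1}--\eqref{F4} hold for $F_\eps$, with the bounded function $g_\eps$. By Jensen's inequality and translation of the test functions, $g_\eps$ and $f_\eps$ satisfy \eqref{form} and \eqref{tr} in $B_t$ with unchanged constants.

Let $v_\eps\in u+W^{1,p}_0(B_t)$ minimize the corresponding functional, so that $-\dv A_\eps(x,Dv_\eps)=f_\eps$. Put $S=A(x,Du)$. Lemma \ref{comp} applies to $A_\eps$ with $T_\eps=S*\phi_\eps-A_\eps(x,Du)$. Since
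$$|A_\eps(x,Du)-S|\le c\min\{1,\eps(g+g_\eps)\}\,U_u^{1-\beta},$$
we have $T_\eps\to0$ in $L^{p'}(B_t)$. By H\"older's inequality and \eqref{a1}, it follows that $V_{v_\eps}\to V_u$ and $U_{v_\eps}\to U_u$ in $L^2(B_t)$.

\textbf{Step 2: regularity of the approximating maps.} We use the classical argument of \cite{AF}. Fix $\eps$ and $\eta\in C_0^\infty(B_t)$, and write $v=v_\eps$, $\sigma=A_\eps(x,Dv)$ and $z=he_i$ with $|h|$ small. Then $\tau_z\sigma=hD_i\bar\sigma$, where $\bar\sigma=\int_0^1\sigma(\cdot+\vartheta z)\,d\vartheta$. Testing the equation with $\tau_{-z}(\eta^2\tau_zv)$ gives
$$\int\eta^2\langle\tau_z\sigma,\tau_zDv\rangle\,dx=\int\eta^2\tau_zf_\eps\cdot\tau_zv\,dx+h\int\langle\bar\sigma,D_i(\tau_zv\otimes D\eta^2)\rangle\,dx .$$
Here $f_\eps$ is Lipschitz, $g_\eps$ is bounded and $\bar\sigma$ is bounded in $L^{p'}$. Hence \eqref{diffmon}, \eqref{a1} and H\"older's inequality yield, with $C$ independent of $h$,
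$$\|\eta\tau_zV_v\|_{L^2}^2\le Ch^2+C|h|\,\|\eta\tau_zDv\|_{L^p}\le Ch^2+C|h|\,\|\eta\tau_zV_v\|_{L^2}.$$
Therefore $V_v\in W^{1,2}_\loc(B_t)$.

\textbf{Step 3: the uniform estimate.} Take $\eta\in C_0^\infty(B_t)$ with $0\le\eta\le1$, $\eta=1$ in $B_s$ and $|D\eta|\le c/(R-s)$. Let $X$ be the left-hand side of \eqref{cacc} for $v_\eps$. As $\eta^2\le\eta^{2\beta}$, inequality \eqref{tr} for $f_\eps$ and $\varphi=\eta U_{v_\eps}\in W^{1,2}_0(B_t)$ gives
$$X\le cK^2X^\beta+\frac c{(R-s)^2}\int_{B_t}U_{v_\eps}^2dx .$$
By Young's inequality, $cK^2X^\beta\le\frac12X+cK^{p'}$. We absorb $\frac12X$ and let $\eps\to0$. Lower semicontinuity gives \eqref{trest}.
\end{proof}

\begin{remark}
Condition \eqref{tr} holds for bounded $f$. More generally, by the trace inequality on hyperplanes, it holds if $|f(x)|\le a(x_1)$ with $a\in L^2(\R)$. So it does not force any integrability above $L^2$. Inequalities of this type are characterized by means of potentials in \cite{COV}.
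\end{remark}

\section{Proof of Theorem \ref{main}}\label{pfmain}

In this section $V=V_u$, $U=U_u$ and $S=A(x,Du)$.

\subsection{Necessity}\label{nec}

Let $V\in W^{1,2}_\loc(\Omega)$. Proposition \ref{apriori} gives (ii) and \eqref{est1}. Estimate \eqref{est2} follows from \eqref{pointwise} and from \eqref{form}, applied to $U$ times a cut-off function. Since $p'>2$ and $(1-\beta)p'=2$, inequality \eqref{a3} yields
$$|\tau_zS(x)|^{p'}\le c|\tau_zV(x)|^2+c|z|^2\left((gU)^2(x)+(gU)^2(x+z)\right).$$
Thus, for $\Omega'\Subset\Omega$ and $|z|\le h_0=\frac12\dist(\Omega',\partial\Omega)$,
\begin{equation}\label{Snik}
\|\tau_zS\|_{L^{p'}(\Omega')}\le C|z|^{1-\beta}.
\end{equation}
For $\varphi\in C_0^\infty(\Omega',\R^N)$ and $h\le h_0$, the equation and \eqref{moll} give
\begin{align*}
\left|\int f\cdot\varphi\,dx\right|&=\left|\int\langle S-S*\phi_h,D\varphi\rangle\,dx-\int\dv(S*\phi_h)\cdot\varphi\,dx\right|\\
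&\le Ch^{1-\beta}\|D\varphi\|_{L^p}+Ch^{-\beta}\|\varphi\|_{L^p}.
\end{align*}
By Poincar\'e's inequality we may take for $h$ a fixed small multiple of $\|\varphi\|_{L^p}/\|D\varphi\|_{L^p}$. This gives \eqref{besov}, and (i) is proved.

\subsection{Sufficiency}

Assume (i) and (ii). The hypotheses are invariant under the rescaling $u\mapsto u(x_0+R\,\cdot)/R$. We may therefore suppose that $B_4=B_4(0)$ is admissible, and it suffices to prove that $V\in W^{1,2}_\loc(B_1)$. From now on $C$ may depend on $u$ and $f$. Except in the proof of Lemma \ref{start}, it does not depend on the parameters $s,t,h,\kappa$.

For $1\le s<3$ and $0\le\kappa<2$ define
$$\Lambda_\kappa(s)=\sup_{0<|z|\le1}|z|^{\kappa-2}\int_{B_s}|\tau_zV|^2dx\in[0,\infty].$$
This quantity is non-decreasing in $s$ and non-increasing in $\kappa$. We shall show that $\Lambda_0(1)<\infty$.

Consider the kernel $\Phi(x)=(\phi(x),x\phi(x))\in\R^{1+n}$. For $0<h\le1$ let $G_h=f*\Phi_h$, meaning the $N\times(1+n)$ matrix of the convolutions of the components, and put
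$$I(s,h)=\int_{B_s}|G_h|^2U^{2\beta}dx .$$
Using \eqref{besov} on convolutions of functions in $L^p(B_3)$ with $\Phi_h(-\,\cdot)$, we obtain by duality
\begin{equation}\label{Gh}
\|G_h\|_{L^{p'}(B_3)}\le Ch^{-\beta}.
\end{equation}
By H\"older's inequality, this implies
\begin{equation}\label{GhH}
\int_{B_s}|G_h|^2|w|^{2\beta}dx\le C\left(h^{-2}\int_{B_s}|w|^2dx\right)^\beta\qquad\text{for all }w\in L^2(B_s).
\end{equation}
The first lemma bounds $\Lambda_\kappa$ in terms of $I$.

\begin{lemma}\label{ItoL}
Let $1\le s<t<3$, $0\le\kappa<2$ and $0<h_0\le(t-s)/2$. If $I(t,h)\le Kh^{-\kappa}$ for all $h\le h_0$, then
$$\Lambda_\kappa(s)\le C\left(h_0^{-2}+\frac K{(2-\kappa)^2}\right),$$
with $C$ independent of $K$ and $h_0$.
\end{lemma}

\begin{proof}
Increments with $|z|>h_0$ contribute at most $Ch_0^{-2}$, so let $h=|z|\le h_0$. Since $\partial_\rho\phi_\rho=-\dv\left((x\phi)_\rho\right)$, we have in $B_3$
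$$f-f*\phi_h=\dv T,\qquad T=\int_0^hf*(x\phi)_\rho\,d\rho,\qquad|T|\le\int_0^h|G_\rho|\,d\rho .$$
By Minkowski's inequality, \eqref{Gh} and the hypothesis,
$$\int_{B_t}|T|^{p'}dx\le Ch^2,\qquad\int_{B_t}|T|^2U^{2\beta}dx\le\frac{4K}{(2-\kappa)^2}\,h^{2-\kappa}.$$
Let $v\in u+W^{1,p}_0(B_t)$ solve $-\dv A(x,Dv)=f*\phi_h$. Lemma \ref{comp} gives
$$X:=\int_{B_t}|V_v-V|^2dx\le C\left(1+\frac K{(2-\kappa)^2}\right)h^{2-\kappa}.$$
As $f*\phi_h$ is bounded, $V_v\in W^{1,2}_\loc(B_t)$ by Theorem \ref{trace}. We apply \eqref{cacc} to $v$, and use $|f*\phi_h|\le|G_h|$, $U_v\le U+c|V_v-V|$ and \eqref{GhH}. This yields
$$\int_{B_{s+h_0}}|DV_v|^2dx\le cI(t,h)+C(h^{-2}X)^\beta+Ch_0^{-2}(1+X)\le C\left(Kh^{-\kappa}+h_0^{-2}+h^{-2}X\right).$$
The conclusion follows from $\int_{B_s}|\tau_zV|^2dx\le6X+3h^2\int_{B_{s+h}}|DV_v|^2dx$.
\end{proof}

Next we show that $V$ has half a derivative. Condition (ii) is not needed for this.

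\begin{lemma}\label{start}
$\Lambda_1(s)<\infty$ for every $s\in[1,3)$.
\end{lemma}

\begin{proof}
Call $\kappa$ \emph{good} if $\Lambda_\kappa(s)<\infty$ for all $s<3$. By \eqref{GhH} with $w=U$ and Lemma \ref{ItoL}, the number $2\beta\in(2-p,2)$ is good. We claim that if $\kappa\in(2-p,2)$ is good, then so is
$$\kappa'=2-p+\beta\,(\kappa-2+p).$$
The iterates of this map converge to $2-p<1$, so the claim proves the lemma.

Fix $t<3$ and let $h\le1/2$. Constants may now depend on $t$ and $\kappa$, but not on $h$. By \eqref{f0} and the closed graph theorem, $\int|f||w|\,dx\le C\|Dw\|_{L^p}$ for all $w\in W^{1,p}_0(B_4)$. Hence, for $\varphi\in C_0^\infty(B_{7/2})$,
\begin{equation}\label{mult}
\int_{B_t}|G_h||\varphi|^{2/p}dx\le\int|f|\left(|\Phi_h|*|\varphi|^{2/p}\right)dx\le C\left\|D|\varphi|^{2/p}\right\|_{L^p}\le C\|\varphi\|_{L^2}^\beta\|D\varphi\|_{L^2}.
\end{equation}
Let $Y=\zeta U$, where $\zeta\in C_0^\infty(B_3)$ equals $1$ in $B_t$. Since $\kappa$ is good, \eqref{a1} gives $\|\tau_zY\|_{L^2}\le C|z|^{1-\kappa/2}$ for $|z|\le1$. Put $\rho_j=2^jh$ and $Y_j=Y*\phi_{\rho_j}$ for $0\le j\le J$, where $\frac14<\rho_J\le\frac12$. By \eqref{moll},
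$$\|Y-Y_j\|_{L^2}+\rho_j\|DY_j\|_{L^2}\le C\rho_j^{1-\kappa/2}.$$
Let $\|\cdot\|_*$ be the norm of $L^{2/p}(B_t,|G_h|\,dx)$, and let $a=(\kappa-2+p)/p>0$. From \eqref{mult} we get
$$\|Y_J\|_*\le C,\qquad\|Y_j-Y_{j+1}\|_*^{2/p}\le C\rho_j^{-a}\quad(0\le j<J).$$
From \eqref{Gh} we get
$$\|Y-Y_0\|_*^{2/p}\le Ch^{-\beta}\|Y-Y_0\|_{L^2}^{2/p}\le Ch^{-a}.$$
The triangle inequality and a geometric sum give $\int_{B_t}|G_h|U^{2/p}dx=\|Y\|_*^{2/p}\le Ch^{-a}$. Finally, by H\"older's inequality,
$$I(t,h)\le\left(\int_{B_t}|G_h|U^{2/p}dx\right)^{2-p}\left(\int_{B_t}|G_h|^{p'}dx\right)^{p-1}\le Ch^{-(2-p)(a+1)}=Ch^{-\kappa'}.$$
Lemma \ref{ItoL} shows that $\kappa'$ is good.
\end{proof}

The main step is a sublinear bound for $I$ in terms of $\Lambda_\kappa$.

\begin{lemma}\label{key}
Let $1\le s<t<3$, $0\le\kappa\le1$ and $0<h\le(t-s)/8$. Then
$$I(s,h)\le C\left(1+\Lambda_\kappa(t)^{1/p}\right)h^{-\kappa/p}.$$
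\end{lemma}

\begin{proof}
We may suppose that $\Lambda=\Lambda_\kappa(t)<\infty$.

\textbf{Step 1: averaging the weight.} Let
$$\bar U(x)=\fint_{B_h(x)}U\,dy,\qquad\bar I=\int_{B_s}|G_h|^2\bar U^{2\beta}dx<\infty .$$
By \eqref{a1}, $\int_{B_s}|U-\bar U|^2dx\le c\Lambda h^{2-\kappa}$. So \eqref{GhH} gives $I(s,h)\le c\bar I+C(\Lambda h^{-\kappa})^\beta$. Since $\beta<1/p$, it is enough to estimate $\bar I$.

Put $b=G_h\bar U^{2\beta}1_{B_s}$. As $f=-\dv S$ and $|S|\le cU^{1-\beta}$, Jensen's inequality gives $|G_h|\le ch^{-1}\bar U^{1-\beta}$. Therefore
\begin{equation}\label{b}
|b|\le ch^{-1}\bar U^{2/p},\qquad\bar I=\iint f(y)\cdot b(x)\Phi_h(x-y)\,dx\,dy .
\end{equation}
Here and below, $x$ ranges over $B_s\cap\{\bar U>0\}$ and $y$ over $B_{s+h}$.

\textbf{Step 2: a majorant for the oscillation of $U$.} Fix $\gamma=\frac12(\beta+\frac1p)$, so that $\beta<\gamma<1/p$. For $j\ge0$ let
$$\rho_j=2^{2-j}h,\qquad d_j(y)=\fint_{B_{\rho_j}(0)}|\tau_zU(y)|^{2/p}dz,\qquad H_j=2^{(1/p-\gamma)j}\,d_j*\phi_{\rho_j}.$$
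The values of $H_j$ in $B_{s+h}$ involve only those of $d_j$ in $B_{s+5h}\subset B_t$. Since $\kappa\le1$,
$$\|d_j\|_{L^p(B_t)}^p\le c\Lambda\rho_j^{2-\kappa}\le c\Lambda h^{2-\kappa}2^{-j}.$$
With $Z=(\Lambda h^{2-\kappa})^{1/p}$, it follows that
\begin{equation}\label{Hj}
\|H_j\|_{L^p(B_{s+h})}+\rho_j\|DH_j\|_{L^p(B_{s+h})}\le cZ\,2^{-\gamma j}.
\end{equation}
Let $y$ be a Lebesgue point of $U$ and let $|x-y|<h$. Put $B^j=B_{\rho_j/2}(y)$ and
$$\omega_j=\fint_{B^j}\fint_{B^j}|U(y')-U(y'')|\,dy'dy'' .$$
Since $B_h(x)\subset B^0$, telescoping the averages gives $\bar U(x)\le U(y)+c\sum_j\omega_j$. By Jensen's inequality and the positivity of $\phi$ on $\overline B_{1/2}$,
$$\omega_j^{2/p}\le c\fint_{B^j}d_j\,dy'\le c\,(d_j*\phi_{\rho_j})(y).$$
As $\gamma<1/p$, H\"older's inequality for series now yields a constant $c_1=c_1(n,p)$ such that
\begin{equation}\label{major}
\bar U(x)^{2/p}\le c_1U(y)^{2/p}+c_1\sum_{j=0}^\infty H_j(y).
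\end{equation}

\textbf{Step 3: splitting the integral.} Define $\chi_{-1}=0$ and
$$\chi_j(x,y)=\min\Big\{1,\ 2c_1\bar U(x)^{-2/p}\sum_{i=0}^jH_i(y)\Big\},\qquad\chi=\lim_{j\to\infty}\chi_j .$$
Insert the factors $1-\chi$ and $\chi$ into the double integral in \eqref{b}, and call the results $I'$ and $I''$. Thus $\bar I=I'+I''$.

Where $\chi(x,y)<1$, inequality \eqref{major} implies $\bar U(x)\le cU(y)$. Hence, by (ii) and Young's convolution inequality,
$$|I'|\le c\iint|f(y)|U(y)^\beta\,|G_h(x)|\bar U(x)^\beta\,|\Phi_h(x-y)|\,dx\,dy\le C\bar I^{1/2}.$$
To estimate $I''$, set
$$\psi_j(y)=\int b(x)\Phi_h(x-y)\chi_j(x,y)\,dx .$$
These maps are uniformly bounded and have compact support in $B_{s+h}$. Since $f\in L^1_\loc$, dominated convergence gives
$$I''=\sum_{j=0}^\infty\int f\cdot(\psi_j-\psi_{j-1})\,dy .$$
The bound for $b$ in \eqref{b} cancels the factor $\bar U^{-2/p}$ in $\chi_j$. So $\psi_j$ is Lipschitz, and
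$$|\psi_j-\psi_{j-1}|\le\frac chH_j,\qquad|D\psi_j|\le\frac ch\sum_{i=0}^j\left(|DH_i|+\frac{H_i}h\right).$$
By \eqref{Hj} and $\gamma<1$,
$$\|\psi_j-\psi_{j-1}\|_{L^p}\le cZh^{-1}2^{-\gamma j},\qquad\|D(\psi_j-\psi_{j-1})\|_{L^p}\le cZh^{-2}2^{(1-\gamma)j}.$$
We apply \eqref{besov} to each difference and obtain
$$|I''|\le CZh^{-1-\beta}\sum_{j=0}^\infty2^{(\beta-\gamma)j}\le C\Lambda^{1/p}h^{-\kappa/p}.$$
Thus $\bar I\le C\bar I^{1/2}+C\Lambda^{1/p}h^{-\kappa/p}$. Since $\bar I$ is finite, the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $1\le s<t<3$ and $0\le\kappa\le1$. Apply Lemma \ref{key} with the radii $\frac{s+t}2$ and $t$. Then apply Lemma \ref{ItoL} with the radii $s$ and $\frac{s+t}2$, the exponent $\kappa/p$, and $h_0=(t-s)/16$. We get
\begin{equation}\label{rec}
\Lambda_{\kappa/p}(s)\le\frac C{(t-s)^2}+C\Lambda_\kappa(t)^{1/p},
\end{equation}
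with $C$ independent of $s,t,\kappa$. Starting from Lemma \ref{start} and iterating, we find that $\Lambda_\kappa(s)<\infty$ for all $\kappa\in(0,1]$ and all $s<3$. Since $\Lambda_\kappa\le\Lambda_{\kappa/p}$, estimate \eqref{rec} and Young's inequality give
$$\Lambda_\kappa(s)\le\frac12\Lambda_\kappa(t)+\frac C{(t-s)^2}.$$
By Lemma \ref{iter}, $\Lambda_\kappa(1)\le C$ uniformly in $\kappa\in(0,1]$. Letting $\kappa\to0$ for each fixed $z$, we conclude that $\int_{B_1}|\tau_zV|^2dx\le C|z|^2$ for $|z|\le1$. Hence $V\in W^{1,2}_\loc(B_1)$.
\end{proof}

\begin{remark}
The variational structure was used only to solve Dirichlet problems, which can also be done by monotone operator theory. So the results hold for weak solutions of \eqref{EL} under \eqref{F2}--\eqref{F4}, \eqref{growth} and \eqref{G}. Beyond $f\in L^1_\loc$, assumption \eqref{f0} entered only in the iteration of Lemma \ref{start}. For $p\ge4/3$ that iteration is unnecessary, because $2\beta\le1$.
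\end{remark}

\section{The case of Lorentz data: proof of Theorem \ref{lorentz}}\label{pflor}

\begin{proof}[Proof of Theorem \ref{lorentz}]
(a) Since $\frac1r<\frac1{p'}+\frac1n$, Sobolev's embedding gives \eqref{f0}. Let $B_R$ be admissible and $\varphi\in C_0^\infty(B_R)$. We use the Hardy--Littlewood inequality, H\"older's inequality with exponents $p'/2$ and $1/\beta$, and then \eqref{lornorm} and \eqref{hardy}:
$$\int_{B_R}|f|^2|\varphi|^{2\beta}dx\le\int_{\R^n}\left(|x|^\beta(f1_{B_R})^\star\right)^2\left(\frac{\varphi^\star}{|x|}\right)^{2\beta}dx\le c\,\|f\|_{L^{r,p'}(B_R)}^2\|D\varphi\|_{L^2}^{2\beta}.$$
Theorem \ref{trace} applies with $K=c\|f\|_{L^{r,p'}(B_R)}$.

(b) Suppose that $x_0=0$ and $B_{2R}\Subset\Omega$. For $\rho<R$, test \eqref{EL} with $\eta e$, where $0\le\eta\in C_0^\infty(B_{2\rho})$, $\eta=1$ in $B_\rho$ and $|D\eta|\le c/\rho$. Since $f_0$ is non-negative and non-increasing,
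$$\rho f_0(\rho)\le c\fint_{B_{2\rho}\setminus B_\rho}U_u^{1-\beta}dx\le c\left(\fint_{B_{2\rho}\setminus B_\rho}U_u^2\,dx\right)^{1/p'}.$$
Raise this to the power $p'$, multiply by $\rho^{n-3}$ and integrate. As $\beta p'=p'-2$, we obtain
$$\|f\|_{L^{r,p'}(B_R)}^{p'}=c\int_0^R(\rho f_0(\rho))^{p'}\rho^{n-3}d\rho\le c\int_{B_{2R}}\frac{U_u^2}{|x|^2}\,dx .$$
The last integral is finite by Hardy's inequality, because $U_u\in W^{1,2}_\loc(\Omega)$. Outside $B_R$ the function $f$ is bounded.
\end{proof}

\section{Counterexamples}\label{examples}

Throughout this section $\mu=0$.

\subsection{The two conditions on the datum}

Let $F(\xi)=|\xi|^p/p$ and $N=1$, so that \eqref{EL} reads $-\Delta_pu=f$ and $g=0$.

\begin{example}[(i) is not sufficient]
Let $u=\frac p{p+1}|x_1|^{1+1/p}$. Then $S=|Du|^{p-2}Du=\operatorname{sign}(x_1)|x_1|^{1/p'}e_1$, and $f=-\frac1{p'}|x_1|^{-1/p}$ satisfies \eqref{f0}. Since $p'>2$, we have $\int_{\R}|\tau_{he_1}S|^{p'}dx_1=Ch^2$ with $C<\infty$. So \eqref{Snik} holds, and (i) follows as in Section \ref{nec}. However, $|V_p(Du)|=|x_1|^{1/2}\notin W^{1,2}_\loc$.
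\end{example}

\begin{proposition}[(ii) is not sufficient]\label{cantor}
There is $p_0>1$ with the following property. For $1<p\le p_0$ and $n\ge2$ there are a bounded open set $\Omega\subset\R^n$ and a weak solution $u\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ of $-\Delta_pu=f$ such that $f\in L^1(\Omega)$ satisfies \eqref{f0} and
$$f^2|Du|^{2-p}\in L^1(\Omega),\qquad V_p(Du)\notin W^{1,2}_\loc(\Omega).$$
\end{proposition}

The solution will vanish on a Cantor set of dimension larger than one. We use two known ideas: thick boundaries improve Hardy's inequality (see \cite{KL}), and Hardy's inequality yields decay of solutions at the boundary (see \cite{Da,FHT}). All the facts that we need are proved below.

\begin{proof}
It suffices to treat $n=2$ and then add dummy variables. Let $\mathcal K\subset[0,1]^2$ be the product of two middle-thirds Cantor sets, and let $\Omega=(-\frac13,\frac43)^2$. Put $\delta(x)=\dist(x,\mathcal K)$ and $\mathcal W=W^{1,p}_0(\Omega\setminus\mathcal K)$.

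\textbf{Step 1: a Hardy inequality, uniform as $p\to1$.} Each square $Q$ in the construction of $\mathcal K$, of side $l_Q$, has four children $Q'$ of side $l_Q/3$. Let $\hat Q$ be the concentric open square of side $5l_Q/3$. Let $E_Q$ be $\hat Q$ minus the closures of the four squares $\hat Q'$, and let $E_Q^+$ be $\hat Q$ minus the closures of the sixteen enlarged grandchildren. The sets $E_Q$ partition $\Omega$ up to a null set, and $l_Q/9\le\delta\le2l_Q$ in $E_Q$. The sets $E_Q^+$ are mutually similar connected Lipschitz domains, and a.e. point lies in at most two of them.

Let $w\ge0$ be Lipschitz and vanish near $\mathcal K$, and let $w_Q$ be its mean over $E_Q$. Poincar\'e's inequality gives $w_Q\le w_{Q'}+Cl_Q^{-1}\int_{E_Q^+}|Dw|\,dx$ for each child, with $C$ absolute. Averaging over the children,
$$l_Qw_Q\le\frac34\sum_{Q'}l_{Q'}w_{Q'}+C\int_{E_Q^+}|Dw|\,dx .$$
Only finitely many $w_Q$ are non-zero. Summing over $Q$ and absorbing, we find an absolute constant $c_H\ge1$ such that $\int_\Omega w\delta^{-1}dx\le c_H\int_\Omega|Dw|\,dx$.

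Set $p_0=1+1/(24c_H)$, let $1<p\le p_0$ and write $\eps=p-1$. For $\varphi\in C_0^\infty(\Omega\setminus\mathcal K)$ choose $w=|\varphi|^p\delta^{1-p}$. Since $c_H\eps\le\frac12$, absorption and H\"older's inequality give
\begin{equation}\label{H}
\|\varphi/\delta\|_{L^p}\le2pc_H\|D\varphi\|_{L^p}.
\end{equation}
By density this holds for all $\varphi\in\mathcal W$.

\textbf{Step 2: definition of $u$.} Let $\psi:\R\to[0,1]$ be continuous and vanish outside $(0,2)$, with $\psi(s)=s^{\eps(1-\eps)}$ on $[0,1]$. Let $\Psi(s)=\int_0^s\psi$. Fix $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\mathcal K$. For a number $\lambda>0$, to be chosen in Step 5, let $u$ minimize
$$\int_\Omega\left[\frac1p|Dw|^p+\lambda\delta^p\,\Psi(w/\delta^2)\right]dx\qquad\text{among }w\in1-\zeta+\mathcal W .$$
A minimizer exists because $\Psi$ is bounded and continuous. By truncation we may take $0\le u\le1$. Put
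$$f=-\lambda\delta^{p-2}\psi(u/\delta^2)\le0 .$$
Then
\begin{equation}\label{ELK}
\int|Du|^{p-2}Du\cdot D\varphi\,dx=\int f\varphi\,dx
\end{equation}
for $\varphi\in C_0^\infty(\Omega\setminus\mathcal K)$. Since $|f|\le\lambda/\delta$, by \eqref{H} this extends to $\varphi\in\mathcal W$.

If $\theta$ and $\omega$ are Lipschitz, $\theta(0)=0$ and $\omega$ has compact support in $\Omega$, then $\omega\,\theta(u)\in\mathcal W$. Take $\varphi=\zeta\min\{1,u/s\}$ and let $s\downarrow0$. As $f=0$ where $u=0$, we get $\int\zeta|f|\,dx\le\int|Du|^{p-1}|D\zeta|\,dx$. Hence $f\in L^1(\Omega)$.

\textbf{Step 3: decay near $\mathcal K$.} For $k\ge1$ and $s>0$ let
$$\omega=\zeta\,(\delta+1/k)^{-2\eps/p},\qquad w=u^{2\eps/p},\qquad w_s=(w-s^{2\eps/p})_+ .$$
Test \eqref{ELK} with $\omega^p(u^\eps-s^\eps)_+$. Since $f\le0$,
$$\eps\int_{\{u>s\}}\omega^pu^{\eps-1}|Du|^pdx\le p\int_{\{u>s\}}\omega^{p-1}|D\omega|\,u^\eps|Du|^{p-1}dx .$$
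By H\"older's inequality and $2\eps-p=\eps-1$, this implies $\|\omega Dw_s\|_{L^p}\le2\|wD\omega\|_{L^p}$. Apply \eqref{H} to $\omega w_s$ and let $s\downarrow0$. Since $|D\omega|\le\frac{2\eps}p\,\omega/\delta+C$, with $C$ independent of $k$, we obtain
$$\|\omega w/\delta\|_{L^p}\le6pc_H\|wD\omega\|_{L^p}\le12c_H\eps\,\|\omega w/\delta\|_{L^p}+C .$$
The middle term is finite and $12c_H\eps\le\frac12$. So $\|\omega w/\delta\|_{L^p}$ and $\|\omega Dw_s\|_{L^p}$ are bounded independently of $k$ and $s$. Put $X=u/\delta^2$ and $Y=|Du|/\delta$. Letting $s\downarrow0$ and $k\to\infty$, we arrive at
\begin{equation}\label{agmon}
\int_{\{u>0\}}\zeta^p\left(X^{2\eps}+X^{\eps-1}Y^p\right)\delta^{p-2}dx<\infty .
\end{equation}

\textbf{Step 4: the equation across $\mathcal K$, and condition (ii).} We have $Du=0$ a.e. in $\{u=0\}$. In $\{u>0\}$, Young's inequality gives
$$Y^{p-1}\le X^{\eps-1}Y^p+X^{\eps(1-\eps)}\le X^{\eps-1}Y^p+\psi(X)+X^{2\eps}.$$
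By \eqref{agmon} and $f\in L^1$, the function $|Du|^{p-1}/\delta=Y^{p-1}\delta^{p-2}$ is integrable in $\Omega$. Given $\varphi\in C_0^\infty(\Omega)$, we may therefore test \eqref{ELK} with $\varphi\min\{1,(k\delta-1)_+\}$ and let $k\to\infty$. Since $|\mathcal K|=0$, this shows that $-\Delta_pu=f$ in all of $\Omega$. As $f\le0$, the equation gives $\int|f||\varphi|\,dx\le C\|D\varphi\|_{L^p}$ on $W^{1,p}_0(\Omega)$, and \eqref{f0} follows. Moreover $Y^{2-p}\le1+Y^p$, and $\psi(X)=0$ unless $0<X<2$. Hence, in $\{u>0\}$,
$$f^2|Du|^{2-p}=\lambda^2\psi(X)^2Y^{2-p}\delta^{p-2}\le\lambda^2\left(\psi(X)+2X^{\eps-1}Y^p\right)\delta^{p-2}.$$
This is integrable near $\mathcal K$. Away from $\mathcal K$ the function $f$ is bounded. So $f^2|Du|^{2-p}\in L^1(\Omega)$.

\textbf{Step 5: a singularity at the origin.} Let $e=-(1,1)/\sqrt2$ and $b_0(x)=x\cdot e+|x|/2$. On the unit circle $Db_0\ne0$, and $D^2b_0$ is non-zero and positive semidefinite. So $\Delta_pb_0>0$ there. By continuity the same holds for $|x|^{-\alpha}b_0$ with a small $\alpha\in(0,1)$. Let $b$ be a positive multiple of $|x|^{-\alpha}b_0$ such that $b\le1$ in $\Omega$. By homogeneity, $\Delta_pb\ge C^{-1}/|x|$ in $\Omega\setminus\{0\}$.

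The cone $\{b>0\}$ consists of the points making an angle smaller than $2\pi/3$ with $e$, while $\mathcal K$ lies in the first quadrant. So $\delta\ge|x|\sin(\pi/12)$ in this cone. We fix $\lambda$ so small that
$$\Delta_pu=|f|\le\lambda/\delta\le\Delta_pb\qquad\text{in }\Omega\cap\{b>0\}.$$
Since $u\ge0$, and $u=1$ on $\partial\Omega$, we have $(b-u)_+\in W^{1,p}_0(\Omega\cap\{b>0\})$. The comparison principle gives $u\ge b$.

Suppose that $V_p(Du)\in W^{1,2}_\loc(\Omega)$. As $n=2$, we get $Du\in L^q_\loc$ for every finite $q$, so $u\in C^{0,1-\alpha/2}_\loc(\Omega)$. By \eqref{H}, $\zeta u/\delta\in L^p$. On the other hand, $1/\delta$ is not integrable in any neighbourhood of the origin, because $\sum_k(4/3)^k=\infty$. Thus $u(0)=0$. This contradicts $u(se)\ge b(se)=b(e)s^{1-\alpha}$ as $s\downarrow0$.
\end{proof}

\subsection{The condition on the coefficients}

Let $n\ge3$ and $\Omega=B_1(0)$. The next two examples show that, among conditions on the rearrangement of $g$, \eqref{gstar} is optimal up to the value of the constant. In both, (i) and (ii) hold and $f\in L^r$. We use that $L^r\subset B^{-\beta}_{p',\infty,\loc}$, by the Gagliardo--Nirenberg inequality.

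\begin{example}[the upper limit in \eqref{gstar} cannot be large]
We adapt De Giorgi's example \cite{DG}. Let $N=n$, $\gamma=(n-2)/p$ and $u(x)=|x|^{-\gamma}x\in W^{1,p}(B_1,\R^n)$. Put
$$\Pi=\frac{x\otimes x}{|x|^2},\qquad M=\mathrm{Id}-\gamma\Pi,\qquad T=(n-1)\mathrm{Id}-\gamma(p-1)(\mathrm{Id}-\Pi).$$
Then $Du=|x|^{-\gamma}M$, $\langle T,M\rangle=(n-1)(n-\gamma p)>0$, and $\dv(|x|^{-\gamma(p-1)}T)=0$ in $B_1$. The quadratic form
$$Q(x,\xi)=\langle T,\xi\rangle^2+|M|^2|\xi|^2-\langle M,\xi\rangle^2$$
is positive definite and depends smoothly on $x/|x|$. So $F=Q^{p/2}$ satisfies \eqref{F1}--\eqref{F4} with $g=C/|x|$. The field $A(x,Du)$ is a constant multiple of $|x|^{-\gamma(p-1)}T$, so $u$ is a local minimizer with $f=0$. Yet $|V_p(Du)|=C|x|^{1-n/2}\notin W^{1,2}_\loc(B_1)$.
\end{example}

\begin{example}[no rearrangement with an infinite upper limit is allowed]
Let $g_0\ge0$ be any non-increasing function on $(0,1)$ with $\limsup_{\rho\to0}\rho g_0(\rho)=\infty$. Choose a locally Lipschitz $a:(0,1)\to[1,2]$ with $|a'|=g_0$ a.e. With $N=1$, the integrand $F=a(|x|)|\xi|^p/p$ satisfies \eqref{F1}--\eqref{F4} with $g(x)=g_0(|x|)$. Take radii with $\rho_{j+1}\le\rho_j/2$ and $\rho_jg_0(\rho_j)\ge2^j$, and a non-zero function $0\le\vartheta\in C_0^\infty(\frac12,1)$. Set
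$$\sigma(x)=\sum_{j\ge1}\left(2^{-j}\rho_j^{2-n}\right)^{1/p'}\vartheta(|x|/\rho_j).$$
The radial function $u\in W^{1,p}(B_1)$ with $\partial_\rho u=(\sigma/a)^{1/(p-1)}$ solves \eqref{EL} with $f=-\dv(\sigma x/|x|)$. By scaling,
$$\int|f|^rdx\le C\sum_j2^{-jr/p'},\qquad\int\left(f^2|Du|^{2-p}+|D\sigma^{p'/2}|^2\right)dx\le C\sum_j2^{-j},$$
whereas $\int g^2\sigma^{p'}dx\ge C^{-1}\sum_j2^j=\infty$. Hence $|V_p(Du)|=(\sigma/a)^{p'/2}\notin W^{1,2}_\loc(B_1)$.
\end{example}

\end{document}
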